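# Lindstedt series and uniqueness of resonant tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The Lindstedt series of a resonant torus can be resummed into a quasi-periodic motion. We ask whether other motions have the same frequencies and the same expansion. At a hyperbolic resonance there are none, whatever the number of frequencies and the Diophantine exponent. At a simple elliptic resonance with $r\ge2$ frequencies there is a continuum of them, for almost every analytic perturbation, almost every frequency vector and most small values of the perturbation strength. Uniqueness of elliptic tori has a sharp regularity threshold. A typical elliptic torus is isolated among tori bounded in $C^k$ if $k>(r-1)/2$, and it is a $C^k$ limit of Cantor sets of tori with the same frequencies if $k<(r-1)/2$.*

## 1. Introduction

Consider a quasi-integrable Hamiltonian system with $d$ degrees of freedom, and an unperturbed torus whose frequencies satisfy $s$ independent rational relations. This torus is foliated by tori of dimension $r=d-s$, all with the same frequency vector $\omega\in\mathbb R^r$. Perturbation theory selects finitely many leaves, labelled by the critical points of the averaged perturbation. To each it attaches a formal power series in the perturbation strength $\varepsilon$, the Lindstedt series. The series can be resummed into a true solution: for all small $\varepsilon$ at a hyperbolic point [GG1], and on a Cantor set of $\varepsilon$ at an elliptic point [GG2].

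A resummation involves arbitrary choices, and its result is not known to be analytic at $\varepsilon=0$. One must therefore ask whether the torus is unique. In [Ga] this is listed first among the open problems on resonant motions. Costin, Gallavotti, Gentile and Giuliani [CGGG] proved that, for $r=2$ and Diophantine exponent $1$, the hyperbolic torus is Borel summable, hence unique among Borel summable solutions. They left open the case of more frequencies and the existence of other solutions with the same expansion. They also proposed a scenario in which the leaves that seem to disappear "condense" into a continuum of degenerate tori near the surviving ones.

Informally, we prove that a continuum of tori never forms near a hyperbolic resonance, that it typically does form near a simple elliptic one, and that the regularity of its tori is limited by the exponent $(r-1)/2$.

The existing results on resonant tori give finite lower bounds for their number; see [T], [Ch1], [Ch2], [CKLY], [LY]. Uniqueness has been studied for maximal tori [BT], [FGS]. The additional tori created by a single resonance between normal and internal frequencies are described, for forced oscillators, in [BHJVW]. To our knowledge, neither a continuum of tori with fixed frequencies in a typical system nor a regularity threshold for uniqueness has been obtained before.

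We first describe the model and the class of perturbations, and then state the results.

**1.1.** *The model.* Let
$$H=\tfrac12|I|^2+\varepsilon f(I,\varphi),\qquad (I,\varphi)\in\mathcal M=(-R,R)^d\times\mathbb T^d, \tag{1.1}$$
with $f$ real analytic and $\varphi=(\alpha,\beta)\in\mathbb T^r\times\mathbb T^s$, $r\ge2$. Let $I_0=(\omega,0)$. We write $\omega\in DC(\gamma,\tau)$ if $|\omega\cdot\nu|\ge\gamma|\nu|^{-\tau}$ for all $\nu\in\mathbb Z^r\setminus\{0\}$. Denote by $f_0(\beta)$ the average of $f(I_0,\alpha,\beta)$ over $\alpha$, and put $D=\omega\cdot\partial_\psi$.

A *solution with frequency $\omega$* is a continuous map $u:\mathbb T^r\to\mathcal M$ such that $t\mapsto u(\psi+\omega t)$ is a motion of (1.1) for every $\psi$. The following is known.

**Proposition 1.** [JLZ] [GG1] [GG2] *Let $f=f(\varphi)$, let $\omega$ be Diophantine, and let $\beta_0$ be a non-degenerate critical point of $f_0$.*

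*(i) There is a unique formal solution $\sum_j\varepsilon^ju^{(j)}(\psi)$ with analytic coefficients, with $u^{(0)}=(I_0,(\psi,\beta_0))$, and with $\alpha-\psi$ of zero average.*

*(ii) If $\beta_0$ is a maximum, then for small $\varepsilon>0$ there is a solution $u_\varepsilon$, holomorphic in a fixed strip, which admits this series as asymptotic expansion.*

*(iii) If $s=1$ and $\beta_0$ is a minimum, such a solution exists for $\varepsilon>0$ in a set of density one at the origin.*

**Remarks.**

(1) The series in (i) is the Lindstedt series. We denote its partial sums by $u^{[j]}$. The cases (ii) and (iii) are called *hyperbolic* and *elliptic*.

(2) Item (i) holds, with the same recursion, when $f$ depends on $I$. The recursion shows that a normalized series solving the equations up to $O(\varepsilon^n)$ agrees with the Lindstedt series up to $O(\varepsilon^{n-2})$. It also shows that each $u^{(j)}$ is locally Lipschitz in $f$ and in $\omega\in DC(\gamma,\tau)$.

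(3) A solution which is uniformly close to an embedding is injective. Indeed, if $u(\psi)=u(\psi')$ then $\psi'-\psi$ is a period of $u$, and a subgroup of $\mathbb T^r$ contained in a small ball is trivial.

**1.2.** *Typical perturbations and regular tori.* Fix $\xi>0$ and let
$$\mathcal D=\{|\mathrm{Re}\,I_i|<R,\ |\mathrm{Im}\,I_i|<\xi,\ |\mathrm{Im}\,\varphi_i|<\xi\}.$$
Let $f^\flat$ be any real analytic function, holomorphic near $\overline{\mathcal D}$. Let $e_n$, $n\in\mathbb Z^d$, be the real trigonometric basis. Consider
$$f=f^\flat+c_0\sum_{j\in\mathbb N^d,\ n\in\mathbb Z^d}e^{-\kappa_0(|j|+|n|)}\,x_{j,n}\,I^je_n(\varphi), \tag{1.2}$$
where the $x_{j,n}$ are independent and uniformly distributed in $[-1,1]$. Here $c_0>0$ is arbitrary, and $\kappa_0$ is so large that the series converges near $\overline{\mathcal D}$. "Almost every $(\omega,f)$" refers to the product of Lebesgue measure on $(-R,R)^r$ with this probability. Since $f^\flat$ is arbitrary, this is prevalence in the sense of [HSY].

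Let now $s=1$. Suppose that near the image of a solution $u$ there are analytic canonical coordinates $(Y,\psi,z)\in\mathbb R^r\times\mathbb T^r\times\mathbb R^2$ in which $u(\psi)=(0,\psi,0)$ and
$$H=\text{const}+\omega\cdot Y+\lambda J+O(|Y|^2+|Y||z|+|z|^3),\qquad J=\tfrac12|z|^2, \tag{1.3}$$
with $\Omega=(\omega,\lambda)$ Diophantine. For every $n$, Birkhoff normalization [JV] then gives coordinates of the same kind in which
$$H=N(Y,J)+O\big((|Y|+|z|)^n\big), \tag{1.4}$$
with $N$ a polynomial. Put $M=\partial_Y^2N(0)$ and $\mathsf T=\partial^2_{(Y,J)}N(0)$.

**Definition 1.** *Such a solution is a* regular elliptic torus *if the four numbers*
$$\det M,\qquad\det\mathsf T,\qquad\omega\cdot M^{-1}\omega,\qquad\Omega\cdot\mathsf T^{-1}\Omega \tag{1.5}$$
*are different from zero.*

**Remarks.**

(1) These are the usual twist and isoenergetic conditions. Near a non-degenerate minimum $\beta_0$ of $f_0$, and for small $\varepsilon$, they reduce to
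$$3f_0''(\beta_0)f_0''''(\beta_0)\ne5f_0'''(\beta_0)^2; \tag{1.6}$$
see Section 5.3. For almost every $(\omega,f)$ all minima are non-degenerate and satisfy (1.6), because a failure imposes two conditions on the jet of $f_0$ at one point of a circle.

(2) Tori of the form (1.3) are the ones produced by classical KAM theory, in families along which $\lambda$ is a Lipschitz function of $\omega$ [P1], [CKLY], [LY]. This explains the scope of Proposition 4 below. It is not used in the proofs.

**1.3.** *Main results.* In the hyperbolic case uniqueness holds among all motions, quasi-periodic or not, in a neighbourhood independent of $\varepsilon$.

**Proposition 2.** *Let $r,s$ be arbitrary, let $\omega$ be Diophantine, and let $\beta_0$ be a non-degenerate maximum of $f_0$. For small $\varepsilon>0$ let $u_\varepsilon$ be a solution with $u_\varepsilon-u^{(0)}=O(\varepsilon)$ in a fixed complex strip, as in Proposition 1(ii). There are $\rho,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, every motion which satisfies, for some $\psi_0$,*
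$$|I(t)-I_0|\le\rho,\qquad|\varphi(t)-(\psi_0+\omega t,\beta_0)|\le\rho\qquad\text{for all }t\in\mathbb R,$$
*lies on the torus $u_\varepsilon(\mathbb T^r)$.*

Hence all summation methods that produce a small solution produce the same torus. In the situation of [CGGG], every small solution is a translate of the Borel sum.

In the elliptic case the opposite happens. For non-integer $k$, $C^k$ denotes the Hölder class.

**Proposition 3.** *Let $s=1$, $r\ge2$ and $0\le k<(r-1)/2$. For almost every $(\omega,f)$ the following holds at every non-degenerate minimum $\beta_0$ of $f_0$ satisfying (1.6). There is a set $\mathcal E\subset(0,\infty)$, with $|(0,\varepsilon)\setminus\mathcal E|=O(\varepsilon^j)$ for all $j$, and for each $\varepsilon\in\mathcal E$ there is a family $\mathcal S_\varepsilon$ of solutions with frequency $\omega$, such that:*

*(i) $\mathcal S_\varepsilon$ has the cardinality of the continuum, and its elements have pairwise disjoint images;*

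*(ii) $\sup_{u\in\mathcal S_\varepsilon}\|u-u^{[j]}\|_{C^k}=O(\varepsilon^{j+1})$ for every $j$, as $\varepsilon\to0$ in $\mathcal E$.*

The exponent $(r-1)/2$ is sharp, as the next result shows. It does not require $\varepsilon$ to be small.

**Proposition 4.** *Let $s=1$, $r\ge2$, and fix $\varepsilon\neq0$.*

*(i) Let $u$ be a regular elliptic torus with $|\omega\cdot\nu-\lambda|\ge c|\nu|^{-\tau_1}$ for all $\nu\ne0$, and let $k>\tau_1/2$. For every $\Lambda$, the solutions with frequency $\omega$ which have $C^k$ norm at most $\Lambda$ and are sufficiently $C^0$-close to $u$ are translates of $u$.*

*(ii) Let $0\le k<(r-1)/2$. For almost every $(\omega,f)$, every $C^k$ neighbourhood of every regular elliptic torus with frequency $\omega$ contains a Cantor set of solutions with frequency $\omega$ and pairwise disjoint images.*

If $\lambda$ is a Lipschitz function of $\omega$, the set where $|\omega\cdot\nu-\lambda|<x$ has measure $O(x/|\nu|)$ for large $\nu$. By the Borel–Cantelli lemma, the hypothesis in (i) then holds for almost every $\omega$ with any $\tau_1>r-1$. Thus the two parts meet at $k=(r-1)/2$. For two frequencies the threshold is Hölder continuity with exponent $1/2$.

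The strategy is the following. The frequency $\lambda(J)$ of the normal oscillations varies with their action $J$, and the numbers $\omega\cdot\nu$ are dense. So one meets resonances $\lambda(J)=\omega\cdot\nu$ with $|\nu|\approx J^{-1/(r-1)}$. Each gives a ring of approximate solutions with frequency $\omega$, at $C^k$ distance about $J^{1/2}|\nu|^k$. We show that a ring typically contains a new approximate elliptic torus, and we repeat the construction along a binary tree.

Such rings go back to Birkhoff and Lewis [BL]; see [BBV] for elliptic tori. The iteration recalls the nested islands around an elliptic fixed point [Z], but no subharmonics are needed here, so the limit objects are tori with the original frequencies. There are two difficulties.

- The potential which breaks a ring is exponentially small, and there is no formula for it. We bound it from below by analytic continuation in a test perturbation.
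- When $\omega$ is prescribed, neither extremum of that potential need be elliptic. We use semiconvexity in $\omega$ to show that one of them typically is.

Section 2 contains the two uniqueness statements. Sections 3 and 4 give the inductive step, and Section 5 completes the proofs. An arithmetic lemma is proved in Appendix A1.

## 2. Uniqueness

**2.1.** *Proof of Proposition 2.* Near $\dot\varphi=I_0$ the system has the analytic Lagrangian $\frac12|\dot\varphi|^2-\varepsilon f(\dot\varphi,\varphi)+O(\varepsilon^2)$. Write $u_\varepsilon=(I_\varepsilon,\varphi_\varepsilon)$, and let $B_\varepsilon$ denote the last $s$ components of $I_\varepsilon$. Introduce coordinates $(\vartheta,w)$ by $\varphi=\varphi_\varepsilon(\vartheta)+(0,w)$. Put $v=\dot\vartheta-\omega$ and $y=(v,\dot w)$.

Since $w=0$, $v=0$ solves the Euler–Lagrange equations, the terms of the Lagrangian of degree at most one in $(w,y)$ are
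$$-E+\pi(\vartheta)\cdot\dot\vartheta+B_\varepsilon\cdot\dot w+DB_\varepsilon\cdot w .$$
Here $E$ is the energy of the torus and $\pi\cdot d\vartheta$ is the pull-back of $I\cdot d\varphi$. This form is closed: its differential is invariant under the linear flow, hence constant, and it is exact, hence zero. Up to null Lagrangians these terms therefore reduce to $-w\cdot(\partial B_\varepsilon\,v)=O(\varepsilon|w||y|)$.

The terms of higher degree are
$$\tfrac12|y|^2-\tfrac\varepsilon2\,w\cdot\partial_\beta^2f(I_0,\vartheta,\beta_0)w+\varepsilon\,O\big(|y|^2+|y||w|+|w|^3+\varepsilon|w|^2\big).$$
Write $-\partial^2_\beta f(I_0,\vartheta,\beta_0)=M_0+D\Xi(\vartheta)$, where $M_0=-\partial^2_\beta f_0(\beta_0)>0$ and $\Xi$ is analytic. The term $\varepsilon\,w\cdot D\Xi\,w$ is a total derivative up to $O(\varepsilon|w||y|)$. We obtain the equivalent Lagrangian
$$\mathcal L=\tfrac12|y|^2+\tfrac\varepsilon2\,w\cdot M_0w+\mathcal R .$$
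Set $e=|y|^2+\varepsilon|w|^2$. For $|y|,|w|\le C(\rho+\varepsilon)$, the functions $\mathcal R$, $\partial_\vartheta\mathcal R$ and $(y\cdot\partial_y+w\cdot\partial_w)\mathcal R$ are all $O\big((\sqrt\varepsilon+\rho)e\big)$.

Along the given motion, $x=\vartheta-\psi_0-\omega t$ is $O(\rho+\varepsilon)$. Let $\mathcal G=x\cdot\partial_v\mathcal L+w\cdot\partial_{\dot w}\mathcal L$. The Euler–Lagrange equations give
$$\dot{\mathcal G}=(y\cdot\partial_y+w\cdot\partial_w)\mathcal L+x\cdot\partial_\vartheta\mathcal R\ \ge\ c\,e$$
for small $\rho$ and $\varepsilon$. Moreover $|\mathcal G|\le C\sqrt e$ is bounded. Hence $e$ is integrable on $\mathbb R$, so $e$ and $\mathcal G$ tend to zero along sequences $t\to\pm\infty$. Therefore $\int e\,dt=0$, and the motion lies on the torus. ∎

**2.2.** *Proof of Proposition 4(i).* Use (1.4) with $n$ large, and identify $z$ with a complex number. Write the second solution as $(Y(\psi),\psi+x(\psi),z(\psi))$. Put $\rho^2=\sup(|Y|+|z|^2)$, and suppose that $\rho$ is small and positive.

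The functions $Y$ and $J$ vary by $O(\rho^{n/2-1})$ along orbit segments of duration $\rho^{-n/2}$. Since $\omega$ is Diophantine, these segments are $O(\rho^{cn})$-dense in $\mathbb T^r$, with $c>0$ independent of $n$. By Hölder continuity, $Y$ and $J$ are constant up to $O(\rho^{10})$ if $n$ is large.

The function $Dx=\partial_YN-\omega+O(\rho^{n-1})$ has zero average, and $M$ is invertible. Hence $|Y|\le CJ+O(\rho^{10})$, so that $J\ge c\rho^2$ everywhere. Also $Dz=\pm i\lambda z+O(\rho^3)$. In terms of Fourier coefficients,
$$\sum_\nu|z_\nu|^2\ge c\rho^2,\qquad\sum_\nu|\omega\cdot\nu\mp\lambda|^2|z_\nu|^2\le C\rho^6 .$$
Thus half of the first sum comes from modes with $|\omega\cdot\nu\mp\lambda|\le C\rho^2$. These modes satisfy $|\nu|\ge c\rho^{-2/\tau_1}$. The $C^k$ bound now gives $\rho^2\le C\rho^{4k/\tau_1}$, which is impossible for small $\rho$ because $k>\tau_1/2$. So $\rho=0$, and then $x$ is constant. ∎

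## 3. Approximate tori and resonant rings

From now on $s=1$. Fix $k$ and $\chi$ with $0\le2k<\chi<r-1$. Fix the exponent $\tau>r-1$ which Appendix A1 associates with $\chi$, and fix $\gamma>0$. The union over $\gamma$ of the sets $DC(\gamma,\tau)$ has full measure.

We shall choose four large exponents in the order $n_1,n_2,n_3,K$, and then take $\delta$ small. A constant $C$ in an exponent is independent of the exponents not yet chosen. We assume that $|\varepsilon|\ge\delta$ and that $|\varepsilon|$ is bounded by a fixed constant.

**3.1.** *Cells and centres.* A *$\delta$-cell* is a set of parameters $(\omega,f)$ of the following form. The vector $\omega$ ranges over a dyadic cube with side comparable to $\delta^{K/4}$. Each $x_{j,n}$ with $|j|+|n|\le\delta^{-1}$ ranges over a dyadic interval with length comparable to $\delta^{2K}$. The other coefficients are free. Two perturbations in the same cell differ by at most $\delta^K$ on $\mathcal D$.

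**Definition 2.** *A* $\delta$-centre *of a $\delta$-cell consists of a point $(\omega_*,f_*)$ of the cell, with $\omega_*\in DC(\gamma,\tau)$, and a real analytic canonical map*
$$\Psi:\{|Y|<\delta,\ |\mathrm{Im}\,\psi|<\delta,\ |z|<\delta\}\to\mathcal D,$$
*such that:*

*(a) $|\Psi(x)-\Psi(x')|\ge\delta|x-x'|$ for real $x,x'$;*

*(b) the Hamiltonian with perturbation $f_*$, composed with $\Psi$, equals $N(Y,J)+R_0$, where $|R_0|\le\delta^K$ and $N$ is a polynomial bounded by $\delta^{-1}$ on the unit polydisc;*

*(c) $\partial_YN(0)=\omega_*$, and the four numbers (1.5) computed from $N$ have modulus at least $\delta$.*

We denote a centre by its torus $u(\psi)=\Psi(0,\psi,0)$. By Cauchy's estimates, for every parameter in the cell,
$$\|\omega\cdot\partial_\psi u-X_H(u)\|_{C^0}\le\delta^{K/4-C}, \tag{3.1}$$
where $X_H$ is the Hamiltonian vector field. The inductive step is the following.

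**Lemma 1.** *There are $n_2$ and $K$ such that the following holds for small $\delta$, with $\delta'=\exp(-\delta^{-5n_2})$. Let $u$ be a $\delta$-centre of a $\delta$-cell. Outside a subset of the cell of relative measure at most $\delta$, every $(\omega,f)$ with $\omega\in DC(\gamma,\tau)$ lies in a $\delta'$-cell which has two $\delta'$-centres $u_1,u_2$ with*
$$\|u_i-u\|_{C^k}\le\delta,\qquad\mathrm{dist}\big(u_1(\mathbb T^r),u_2(\mathbb T^r)\big)\ge\delta^{n_2}.$$

The proof occupies the rest of this section and the next.

**3.2.** *The rings.* For $0\le J\le\delta^C$, let $Y(J)$ solve $\partial_YN(Y,J)=\omega_*$, and put $\lambda(J)=\partial_JN(Y(J),J)$. Then $|Y(J)|\le\delta^{-C}J$ and $\lambda'(0)=\det\mathsf T/\det M$. Let $J_0=\delta^{n_1}$. For large $n_1$, the function $\lambda$ maps $[J_0,2J_0]$ onto an interval of length at least $\delta^CJ_0$.

The form $M$ restricted to $\omega_*^\perp$ has determinant $(\det M)(\omega_*\cdot M^{-1}\omega_*)/|\omega_*|^2$. So there is a unit vector $e\perp\omega_*$ with $|e\cdot Me|\ge\delta^C$.

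Apply Lemma A1 with $X=(\delta^CJ_0)^{-1/\chi}$. As the point $x$ take $X\delta^{-C'}e$ plus the multiple of $\omega_*$ which makes $\omega_*\cdot x=\lambda(3J_0/2)$, with $C'$ large. We obtain $\nu\in\mathbb Z^r$ and $J_\nu\in[J_0,2J_0]$ with
$$\omega_*\cdot\nu=\lambda(J_\nu),\qquad J_0^{-1/\chi}\le|\nu|\le\delta^{-C}J_0^{-1/\chi},\qquad|\nu\cdot M\nu|\ge\delta^C|\nu|^2 . \tag{3.2}$$
Here $C$ does not depend on $n_1$.

Let $\phi$ be the angle conjugate to $J$ in the $z$ plane. Define canonical variables $p=(y,P)$ and $q=(\psi,\theta)$ by
$$Y=Y(J_\nu)+y-\nu P,\qquad J=J_\nu+P,\qquad\phi=\theta+\nu\cdot\psi .$$
Let $\Psi_1(p,q)$ be the resulting map into $\mathcal D$. We call $\{p=0\}$ a *ring*. In these variables $N$ becomes, up to a constant, a function $h_0(p)$ with $\partial h_0(0)=(\omega_*,0)$.

Put $G=\partial^2h_0(0)$ and $m=G_{PP}$. Let $\mathsf T_\nu$ and $\Omega_\nu$ be the Hessian and the gradient of $N$ at $(Y(J_\nu),J_\nu)$. Then
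$$\det G=\det\mathsf T_\nu,\qquad m=(-\nu,1)\cdot\mathsf T_\nu(-\nu,1),$$
$$\iota:=(\omega_*,0)\cdot G^{-1}(\omega_*,0)=\Omega_\nu\cdot\mathsf T_\nu^{-1}\Omega_\nu .$$
By (c) and (3.2), for large $n_1$,
$$|\det G|,\ |m|,\ |\iota|\ \ge\ \delta^C. \tag{3.3}$$

The leaves $\ell_\theta(\psi)=\Psi_1(0,\psi,\theta)$ of the ring satisfy $\|\ell_\theta-u\|_{C^j}\le\delta^{-C}J_0^{1/2}|\nu|^j$ for integers $j\le k+1$. By interpolation,
$$\|\ell_\theta-u\|_{C^k}\le\delta^{-C}J_0^{1/2-k/\chi}\le\delta/2 \tag{3.4}$$
if $n_1$ is large. We now fix $n_1$.

Replacing $J_0$ by $8J_0$ gives a second ring. By (a), its distance from the first is at least $\delta J_0^{1/2}$. It is enough to find a $\delta'$-centre very close to a leaf of each ring, outside a set of parameters of relative measure $\delta^2$. From here on we treat one ring.

**3.3.** *Test perturbations.* For large $n_2$ put $\sigma=\delta^{n_2}$. We claim that there are real polynomials $Q_1,Q_2$ in $I$ and $e^{\pm i\varphi}$, of degree at most $1/\sigma$ and with coefficients bounded by $e^{C/\sigma}$, such that
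$$\varepsilon Q_1\circ\Psi_1=\cos\theta+O(\sigma^\infty),\qquad\varepsilon Q_2\circ\Psi_1=\sin\theta+O(\sigma^\infty) \tag{3.5}$$
on $\{|p|<\sigma,\ |\mathrm{Im}\,q|<\sigma\}$. The symbol $O(\sigma^\infty)$ means $O(\sigma^n)$ for every $n$.

Indeed, $\Psi_1$ is holomorphic on a domain whose size is a power of $\delta$. By (a) it is injective on the real domain, and its inverse has bounds of the same kind. Multiply $\cos\theta$ by a cut-off function of $p$, transport the product by $\Psi_1$, and extend it by zero. The result has $C^j$ norm at most $C_j\delta^{-Cj}$, with $C$ independent of $j$.

By Jackson's theorem this function is approximated on $\mathcal M$, up to $O(\delta^\infty)$, by a polynomial of degree $L\le\delta^{-C-1}$. The polynomial is bounded on a complex $L^{-2}$-neighbourhood of $\mathcal M$, and its coefficients are at most $e^{CL}$. The two-constants theorem extends the estimate $O(\delta^\infty)$ to a complex domain whose size is a fixed power of $\delta$. The same applies to $\sin\theta$, and the claim follows.

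We fix $n_2$ so large that, in addition, the bounds on $\Psi_1$ and $h_0$ and those in (3.3) hold with fixed powers of $\sigma$, and $2\sigma\le\delta J_0^{1/2}$.

**3.4.** *Averaging.* Let $\varrho=\sigma^{n_3}$. We use the Normal Form Lemma of Pöschel [P2]. We take as resonant lattice the harmonics of $\theta$ alone, and as Fourier cut-off $\varrho^{-1/(4\tau+4)}$. In our notation it gives the following.

**Lemma 2.** *Let $n_3$ be large and $\sigma$ small. Let $F$ be holomorphic on $\{|p|<\varrho,\ |\mathrm{Im}\,q|<\sigma\}$, with $|F|\le\mu\le\varrho^2$. There is a canonical map $\Phi$, defined on $\{|p|<\varrho/2,\ |\mathrm{Im}\,q|<\sigma/20\}$, such that*
$$(h_0+F)\circ\Phi=h_0(p)+g(p,\theta)+F_* ,$$
$$|g-\langle F\rangle_\psi|\le\mu^2\varrho^{-3/2}+\mu e^{-\sigma^{-6}},\qquad|F_*|\le e^{-\sigma^{-6}},\qquad|\Phi-\mathrm{id}|\le\mu\varrho^{-3/2},$$
*where $\langle F\rangle_\psi$ is the average over $\psi$.*

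The map $\Phi$ is a composition of a fixed number of Lie transforms, determined by $\sigma$ and $\varrho$. Thus $\Phi$ and $g$ depend holomorphically on $F$, and they are real when $F$ is real.

Let $f$ be within $2\delta^K$ of $f_*$, and let $t\in\mathbb C^2$ with $|t_i|\le t_0:=\varrho^{5/2}$. We apply Lemma 2 to the Hamiltonian with perturbation $f+t\cdot Q$. The resulting function $h=h_0+g$ depends only on $f+t\cdot Q$.

Call a quantity *negligible* if it is bounded by $\sigma^n$, where $n$ can be made as large as needed by increasing $n_3$ and then $K$. By (b) and (3.5),
$$g=t_1\cos\theta+t_2\sin\theta+t_0\cdot(\text{negligible}),\qquad\quad|g|\le C\delta^K\ \text{ if }t=0 . \tag{3.6}$$

## 4. Splitting of a ring

**4.1.** *Equilibria.* A solution with frequency $\omega$ of the averaged Hamiltonian $h$ is given by a critical point $(p,\theta)$ of $h-\omega\cdot y$. We call such a point an *equilibrium*.

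By (3.3) and (3.6), for $|\omega-\omega_*|\le\varrho^{5/4}$ the equation $\partial_ph=(\omega,0)$ has a unique small solution $p(\omega,\theta)$, holomorphic in all its arguments and in $t$. Let $W(\omega,\theta)$ be the corresponding value of $h-\omega\cdot y$, minus the same quantity for $g=0$. The equilibria are the critical points of $W(\omega,\cdot)$, and
$$W=t_1\cos\theta+t_2\sin\theta+t_0\cdot(\text{negligible}),\qquad\quad|W|\le C\delta^K\ \text{ if }t=0 . \tag{4.1}$$

At an equilibrium, let $\mathsf d$ be the determinant of the Hessian of $h$ in $(P,\theta)$. The equilibrium is elliptic if $\mathsf d>0$. In that case it has a Birkhoff normal form $N(Y,J)$, with $\lambda^2=\mathsf d$. The quantities $M$, $\lambda\,\partial_Y\lambda$ and $\partial_J^2N$ are polynomials in the 4-jet of $h$, divided by powers of $\mathsf d$. The same is therefore true of the four factors in
$$\Delta=\mathsf d^{\,n}\cdot\det M\cdot\det\mathsf T\cdot\big(\omega\cdot\mathrm{adj}M\,\omega\big)\cdot\big(\Omega\cdot\mathrm{adj}\mathsf T\,\Omega\big),$$
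where $\mathrm{adj}$ denotes the adjugate matrix. Choose the integer $n$ large enough to clear the denominator of each factor, with one power of $\mathsf d$ to spare. Then $\Delta$ is a polynomial in $\omega$ and the 4-jet of $h$, so it is defined at every equilibrium, real or complex.

The jets are bounded by $\varrho^{-C}$. Put $\zeta=\exp(-\sigma^{-4})$. If $|\Delta|\ge\zeta$, then $\mathsf d$ and the four numbers (1.5) have moduli between $\zeta^C$ and $\zeta^{-C}$. In particular $\partial_\theta^2W\neq0$, because the full Hessian of $h$ has determinant
$$\partial^2_\theta W\cdot\det\partial_p^2h=\mathsf d\cdot\det M .$$

**4.2.** *Non-degeneracy.*

**Lemma 3.** *Fix $\omega$ in the cube of the cell. For all $f$ in the cell, outside a set of relative measure $\delta^3$, every real equilibrium satisfies $|\Delta|\ge\zeta$.*

*Proof.* First fix $f$ and let $t$ vary. For real $\theta_0$ write
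$$t_1\cos\theta+t_2\sin\theta=a\sin(\theta-\theta_0)+b\cos(\theta-\theta_0).$$
By (4.1) and Cauchy's estimates, the equation $\partial_\theta W(\omega,\theta_0)=0$ has a unique solution $a=a(\theta_0,b)$ with $|a|\le t_0/4$. It is holomorphic for $|b|<t_0/2$, and $a/t_0$ is negligible. The map $(\theta_0,b)\mapsto t$ has bounded Lipschitz constant. Let $\Delta(\theta_0,b)$ be the value of $\Delta$ at this equilibrium. It is holomorphic in $b$ and bounded by $\varrho^{-C}$.

Take $b=\pm t_0/4$, with sign opposite to that of $m$. Rescale $p$ by $\sqrt{t_0}$ and the energy by $t_0$. Then $h-\omega\cdot y$ becomes, up to a constant and a negligible error, the pendulum
$$\tfrac12\,p\cdot Gp\pm\tfrac14\cos(\theta-\theta_0).$$
Let $G_c$ be the Schur complement of $m$ in $G$, so that $\det G_c=\det G/m$ and $\omega_*\cdot G_c^{-1}\omega_*=\iota$. The equilibrium of the pendulum has, in the original scale,
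$$\mathsf d=|m|t_0/4,\qquad M=G_c,\qquad\mathsf T=\mathrm{diag}(G_c,-m/8).$$
Hence, up to negligible errors, the four numbers (1.5) are $\det G/m$, $-\det G/8$, $\iota$ and $\iota$. By (3.3), $|\Delta(\theta_0,b)|\ge\varrho^C$ at this value of $b$.

We now use Cartan's estimate [Le] in the following form. Suppose that a function is holomorphic and bounded by $\varrho^{-C}$ on the disc of radius $2$, and has modulus at least $\varrho^C$ at some point of the closed unit disc. Then the subset of $[-1,1]$ where its modulus is less than $\zeta$ has measure at most $C\zeta^{c/|\log\varrho|}$.

Apply this for each $\theta_0$, integrate over $\theta_0$, and map to the $t$ plane. The real $t$ with $|t|\le t_0/4$ for which some real equilibrium has $|\Delta|<\zeta$ form a set of area at most $\exp(-\sigma^{-3})$. With $\vartheta=\exp(-\sigma^{-2})$, this is a fraction less than $\delta^4$ of the square $[-\vartheta,\vartheta]^2$.

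It remains to pass from $t$ to $f$. Condition on the coefficients $x_{j,n}$ which do not occur in $Q$. The others, at most $\sigma^{-C}$ in number, are uniformly distributed in a box $\mathcal B$ with sides at least $c\delta^{2K}$. Adding $t\cdot Q$, with $t$ in the square, changes each of them by at most $\vartheta e^{C/\sigma}\le\vartheta^{1/2}$. Enlarge $\mathcal B$ by this amount to a box $\mathcal B^+$, whose volume is at most $2\,\mathrm{vol}\,\mathcal B$.

For each $t$, the volume of the bad part of $\mathcal B$ is at most the volume of $\{f\in\mathcal B^+: f+t\cdot Q\text{ is bad}\}$. Averaging over $t$ in the square bounds it by $2\delta^4\,\mathrm{vol}\,\mathcal B$. ∎

From now on $t=0$.

**4.3.** *Ellipticity.*

**Lemma 4.** *Fix $f$ in the cell. For all $\omega$ in the cube, outside a set of relative measure $\delta^3$, the following holds. If $m<0$, every non-degenerate global maximum of $W(\omega,\cdot)$ is an elliptic equilibrium. If $m>0$, the same is true of global minima.*

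*Proof.* Let $m<0$; the other case is symmetric. By (4.1) and Cauchy's estimates, the first and second derivatives of $W$ in $\omega$ are bounded by $E=\delta^{3K/4}$. Hence $w(\omega)=\max_\theta W(\omega,\theta)$ is $E$-Lipschitz and semiconvex. Its distributional Laplacian plus $CE$ is a non-negative measure. On the cube, whose side we call $l$, this measure has mass at most $CEl^{r-1}$.

By Alexandrov's theorem [EG], $w$ is twice differentiable almost everywhere, and its pointwise Laplacian is the density of the distributional one. Suppose that, at such a point, the maximum is attained at $\theta$ with $\kappa=\partial_\theta^2W<0$. The local branch of maxima touches $w$ from below. Its Laplacian is at least $|\partial_\omega\partial_\theta W|^2/|\kappa|-CE$. By Chebyshev's inequality,
$$|\partial_\omega\partial_\theta W|^2\le\delta^{K/4}|\kappa| \tag{4.2}$$
outside a set of relative measure $CE/(l\,\delta^{K/4})\le C\delta^{K/4}$.

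At the equilibrium put $\tilde G=\partial_p^2h$ and $\tilde m=\tilde G_{PP}$, and let $\tilde G_c$ be the Schur complement of $\tilde m$ in $\tilde G$. Let $V=\tilde G^{-1}\partial_p\partial_\theta h$. Then
$$\kappa=\partial^2_\theta h-V\cdot\tilde GV,\qquad\partial_\omega\partial_\theta W=V_y ,$$
and therefore
$$\mathsf d=\tilde m\,\partial_\theta^2h-(\tilde GV)_P^2=\tilde m\,\big(\kappa+V_y\cdot\tilde G_cV_y\big).$$
The number $\tilde m$ has the sign of $m$, and $|\tilde G_c|\le\sigma^{-C}$. For large $K$, (4.2) shows that $\mathsf d$ has the sign of $m\kappa$, which is positive. ∎

**4.4.** *The new centre.* By Lemmas 3 and 4 and Fubini's theorem, outside a part of the cell of relative measure $\delta^2$ there is an elliptic equilibrium $(p_1,\theta_1)$ with $|\Delta|\ge\zeta$. Take such a parameter $(\omega,f)$, with $\omega\in DC(\gamma,\tau)$, as the reference point of its $\delta'$-cell. Recall that $\delta'=\exp(-\sigma^{-5})$.

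Put $h$ in Birkhoff normal form at this equilibrium, up to order $K+1$. Since $h$ does not depend on $\psi$, this only requires divisions by multiples of $\lambda=\pm\sqrt{\mathsf d}$. The normalizing map, its inverse, the normal form and the constant in the remainder are bounded by $\zeta^{-C(K)}$, on a domain of size $\zeta^{C(K)}$.

Compose this map with $\Psi_1\circ\Phi$. For small $\delta$ we have
$$\zeta^{-C(K)}\ll1/\delta',\qquad|F_*|\le e^{-\sigma^{-6}}\ll\delta'^K.$$
So the composition satisfies (a), (b) and (c) with $\delta'$ in place of $\delta$.

The new torus is $\psi\mapsto\Psi_1\circ\Phi(p_1,\psi,\theta_1)$. Here $|p_1|\le\varrho^{-C}\delta^{K/4}$ and $|\Phi-\mathrm{id}|\le C\delta^K\varrho^{-3/2}$. For large $K$, this torus is within $\sigma^2$ of the leaf $\ell_{\theta_1}$ in $C^k$. Together with (3.4) and the distance between the two rings, this proves Lemma 1. ∎

## 5. Condensation

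**5.1.** *Iteration.*

**Lemma 5.** *Let $u$ be a $\delta$-centre of a $\delta$-cell, with $\delta$ small. Outside a subset of the cell of relative measure $2\delta$, every $(\omega,f)$ with $\omega\in DC(\gamma,\tau)$ has a Cantor set of solutions with frequency $\omega$ and pairwise disjoint images, all within $2\delta$ of $u$ in $C^k$.*

*Proof.* Put $\delta_0=\delta$ and $\delta_{n+1}=\exp(-\delta_n^{-5n_2})$. Apply Lemma 1 repeatedly. At generation $n$ each surviving cell carries $2^n$ centres, labelled by words of length $n$ in two letters. The total relative measure removed is at most $\sum_n2^n\delta_n\le2\delta$.

For a surviving parameter, every infinite word gives a sequence of centres which converges in $C^k$. The limit depends continuously on the word. By (3.1), integrated along the linear flow, it is a solution.

If two words first differ at step $n$, the corresponding centres have images at distance at least $\delta_n^{n_2}$. Afterwards each moves by at most $2\delta_{n+1}$. So the limits have disjoint images. ∎

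**5.2.** *Proof of Proposition 4(ii).* Take a countable family of balls $\mathcal U$ in $C^k$ such that every smooth map lies in arbitrarily small ones. Fix $\mathcal U$, $\gamma$ and an integer $\Gamma$. Let $\mathcal P$ be the set of parameters with $\omega\in DC(\gamma,\tau)$ which have a regular elliptic torus in $\mathcal U$ with the following bounds. The normal form (1.4) of order $K+1$ holds on a complex domain of size $1/\Gamma$, and all the constants entering Definition 2, including the inverses of the numbers (1.5), are bounded by $\Gamma$.

For $\delta$ small in terms of $\Gamma$, every $\delta$-cell which meets $\mathcal P$ has a $\delta$-centre in $\mathcal U$. By Lemma 5, outside a set of measure $C\delta$, each parameter of $\mathcal P$ has a Cantor set of solutions in the ball with the same centre as $\mathcal U$ and twice its radius. Letting $\delta\to0$, we see that the exceptional set is null. The union over $\mathcal U$, $\Gamma$ and a sequence $\gamma\to0$ is still null. ∎

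**5.3.** *Proof of Proposition 3.* Fix $\gamma$, $\Gamma$ and an integer $j$. Consider triples $(\omega,f,\beta_0)$ with $\omega\in DC(\gamma,\tau)$ and $|\omega_i|\le R-1/\Gamma$, for which $f_0''(\beta_0)$ and the modulus of the difference of the two sides of (1.6) are at least $1/\Gamma$. The estimates below are uniform over these triples.

For every $n$, classical averaging over $\alpha$ to finite order gives a canonical map, analytic in $\varepsilon$ and equal to the identity at $\varepsilon=0$, which transforms $H$ into
$$\tfrac12|I|^2+\varepsilon\,\bar f(I,\beta,\varepsilon)+O\big(|\varepsilon|\,(|I-I_0|+|\varepsilon|)^n\big),\qquad\bar f(I_0,\beta,0)=f_0(\beta).$$
Drop the remainder. By the implicit function theorem the truncated system has an equilibrium with frequency $\omega$, analytic in $\varepsilon$, at distance $O(\varepsilon)$ from $(I_0,\beta_0)$. In the original variables the corresponding torus solves the equations up to $O(\varepsilon^n)$. By Remark (2) in Section 1.1, after a translation it agrees with the Lindstedt series up to $O(\varepsilon^{n-2})$.

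Rescale the action conjugate to $\beta$ by $\sqrt\varepsilon$. One finds that the equilibrium is elliptic, with $\lambda^2=\varepsilon f_0''(1+o(1))$ and
$$M=1+o(1),\qquad\mathsf T=\mathrm{diag}\Big(1,\ \frac{3f_0''f_0''''-5f_0'''^{\,2}}{24f_0''^{\,2}}\Big)+o(1).$$
So the numbers (1.5) are bounded away from zero. As in Section 4.4, the Birkhoff normalization of order $K+1$ has constants bounded by $\varepsilon^{-C(K)}$. Take $\delta=\varepsilon^{j_1}$, with $j_1>j+2$ large, and $n=(K+1)j_1$. For small $\varepsilon$ we obtain a $\delta$-centre.

The minima under consideration are uniformly separated, and they move by $O(\delta^{K/4})$ within a cell. So a bounded number of centres serves all the triples of a cell. By Lemma 5, for each small $\varepsilon$ and outside a set of $(\omega,f)$ of measure $O(\varepsilon^{j_1})$, each of these minima has uncountably many solutions within $\varepsilon^j$ of $u^{[j]}$ in $C^k$. We may translate them so that $\alpha-\psi$ has zero average. Distinct solutions normalized in this way have disjoint images.

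This property is jointly measurable in $(\varepsilon,\omega,f)$. Indeed, the minima can be enumerated by Borel functions, and the set of points over which a Borel set has uncountable section is analytic [Ke, §29]. Uncountable sections have the cardinality of the continuum.

Apply Fubini's theorem and the Borel–Cantelli lemma on dyadic intervals of $\varepsilon$. For almost every $(\omega,f)$, the set $\mathcal E_j$ of values of $\varepsilon$ with the above property satisfies $|(0,\varepsilon)\setminus\mathcal E_j|\le\varepsilon^j$ for small $\varepsilon$. This holds simultaneously for all $j$ and $\Gamma$, and for a sequence $\gamma\to0$.

Finally, choose $\varepsilon_j\to0$ fast enough, and let $\mathcal E$ coincide with $\mathcal E_j$ on $(\varepsilon_{j+1},\varepsilon_j]$. Then $\mathcal E$ has the stated density, and (i) and (ii) hold. ∎

## 6. Concluding remarks

(1) Proposition 2 shows that, in the hyperbolic case, the resummed series is independent of the summation method for every $r$ and $\tau$. Borel summability is not needed for this. In the elliptic case the Lindstedt series does not determine the motion. By Proposition 4(i), local uniqueness is restored by a bound in $C^k$ with $k>(r-1)/2$.

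(2) The randomness of $f$ enters only in Lemma 3. The test perturbations of Section 3.3 depend on the actions, because for $r=2,3$ the tori are too rough to be graphs over the angles with bounded slope. We have not proved Propositions 3 and 4(ii) for random perturbations depending on $\varphi$ alone.

(3) Besides the arithmetic condition, the freedom in $\omega$ is used only in Lemma 4. We do not know whether the continuum exists for every prescribed $\omega$ of good Diophantine type.

(4) The elliptic results are limited to simple resonances. For $s\ge2$ one would also have to keep the remaining normal frequencies non-resonant along every branch of the tree. The critical exponent $k=(r-1)/2$ is also left open.

(5) The phenomenon needs $r\ge2$. For $r=1$ the numbers $\omega\cdot\nu$ are discrete, and a non-degenerate periodic orbit is isolated among the orbits with the same period.

## Appendix A1. Density of the resonances

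**Lemma A1.** *Let $0<\chi<r-1$. There is $\tau>r-1$ with the following property. If $\omega\in DC(\gamma,\tau)\cap[-R,R]^r$ and $X$ is large in terms of $\chi$, $\gamma$ and $R$, then for every $x\in\mathbb R^r$ there is $\nu\in\mathbb Z^r$ with*
$$|\nu-x|\le X,\qquad|\omega\cdot(\nu-x)|\le X^{-\chi}.$$

*Proof.* This is the classical transference argument. Put $\varsigma=r-1-\chi$. The convex body $\mathcal K=\{|y|\le X,\ |\omega\cdot y|\le X^{-\chi}\}$ has volume at least $cX^\varsigma$. Let $\mu_1\le\dots\le\mu_r$ be its successive minima with respect to $\mathbb Z^r$.

The Diophantine condition gives $\gamma(\mu_1X)^{-\tau}\le\mu_1X^{-\chi}$, that is, $\mu_1\ge cX^{-(\tau-\chi)/(\tau+1)}$. By Minkowski's second theorem,
$$\mu_r\le CX^{-\varsigma}\mu_1^{-(r-1)}\le CX^{-\varsigma+(r-1)(\tau-\chi)/(\tau+1)} .$$
At $\tau=r-1$ the last exponent equals $-\varsigma/r$, so it is negative for $\tau$ slightly larger. Hence $r\mu_r\le1$ for large $X$. Since every point of $\mathbb R^r$ lies in a lattice translate of $r\mu_r\mathcal K$, the lemma follows. ∎
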